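\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Weakly compact integration operators]{Weakly compact integration operators in average radial integrability spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Aguilar-Hern\'andez, Contreras and Rodr\'iguez-Piazza that describes when
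\[
T_g(f)(z)=\int_0^z f(w)g'(w)\,dw
\]
is weakly compact on $RM(p,\infty)$, $RM(1,q)$ and $RM(p,1)$. One gliding hump argument serves for the three cases, and the second case also uses an elementary covering result. No description of a dual or bidual space and no maximal inequality is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g$ be an analytic function on the unit disc $\D$. The integration operator with symbol $g$ assigns to each analytic function $f$ the primitive
\[
T_g(f)(z)=\int_0^z f(w)g'(w)\,dw,\qquad z\in\D.
\]
Its study began with Ch.~Pommerenke \cite{Pom} on $H^2$, and was continued by A.~Aleman and A.~G.~Siskakis on the Hardy spaces \cite{AS1} and on the Bergman spaces \cite{AS2}. Both scales belong to the family $RM(p,q)$ of spaces of average radial integrability, due to T.~Aguilar-Hern\'andez, M.~D.~Contreras and L.~Rodr\'iguez-Piazza \cite{ACR1} (see Definition~\ref{def:RM}).

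Our purpose is to give a simpler proof of the main result of the same authors in \cite{ACR2}. In its statement, $\B$, $\B_0$ and $\B_{0,w}$ are the Bloch, little Bloch and weakly little Bloch spaces (see Definition~\ref{def:Bloch}).

\begin{theorem}[{\cite[Theorem 1.1]{ACR2}}]\label{thm:main}
Let $g\in\B$.
\begin{enumerate}
\item For $1<p<+\infty$, $T_g$ is weakly compact on $RM(p,\infty)$ if and only if it maps this space into $RM(p,0)$ (see Theorem~\ref{thm:qinfty}).
\item For $1<q<+\infty$, the weak compactness of $T_g$ on $RM(1,q)$, the compactness of $T_g:RM(1,q)\to RM(1,1)$, and the condition $g\in\B_{0,w}$ are equivalent (see Theorem~\ref{thm:p1}).
\item For $1\le p<+\infty$, the weak compactness of $T_g$ on $RM(p,1)$, its compactness on that space, and the condition $g\in\B_0$ are equivalent (see Theorem~\ref{thm:q1}).
\end{enumerate}
\end{theorem}

In \cite{ACR2} each statement has its own method. Statement (1) is deduced from an identification of the bidual of $RM(p,0)$, modelled on work of K.-M.~Perfekt \cite{Per}. Statement (2) uses a converse Littlewood--Paley inequality, the isomorphism between $A^1$ and $\ell^1$, the Dunford--Pettis theorem, and the vector-valued maximal inequality of Fefferman and Stein. For statement (3), copies of $c_0$ are built from point evaluations in the dual of $RM(p,1)$.

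We are not aware of another proof of the whole theorem. Later, T.~Aguilar-Hern\'andez and P.~Galanopoulos \cite{AG} studied $T_g$ by viewing $RM(p,q)$ as a tent space, and J.~Chen \cite{Chen} described the compact Carleson embeddings of analytic tent spaces with finite exponents. These results are close to the compactness assertion in (2), but they rest on the duality and factorization theory of tent spaces of sequences.

The proof given here has two ingredients. The first one, in Section~\ref{sec:hump}, answers all the questions about weak convergence at once: the sequences that we have to consider are almost disjointly supported, either on annuli or on sectors. The second one, in Section~\ref{sec:cover}, takes the place of the maximal inequalities. Instead of estimating the $L^q$-norm of a sum of Poisson kernels, we discard some of its terms so that the remaining sum is bounded. As a by-product, the conditions in (2) are also equivalent to the compactness of $T_g:RM(1,\infty)\to RM(1,1)$. Beyond basic integration theory, we use only Cauchy's formula and the theorems of Montel, Egorov and Hahn--Banach.

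Several ideas are borrowed. The lemmas of Section~\ref{sec:def} are standard, and versions of them appear in \cite{ACR2}; we include their proofs. The plan of adding up kernels over a finite covering of the set where the condition $g\in\B_{0,w}$ fails comes from \cite[Theorem 6.8]{ACR2}, and the use of random signs in such sums is due to D.~Luecking \cite{Lue}. The gliding hump is the classical argument behind Schur's theorem on $\ell^1$. It is applied to annuli in \cite[Lemma 4.1]{ACR2}, on the way to the bidual. S.~Miihkinen \cite{Mii} applied it near a boundary point to $T_g$ on $H^p$, recovering the theorem of J.~Laitila, S.~Miihkinen and P.~J.~Nieminen \cite{LMN} on $H^1$, and our proof of (3) follows that pattern. The nearest point argument of Section~\ref{sec:cover} is taken from potential theory, where it gives weak maximum principles of Ugaheri's type (see \cite{Kis} and \cite[Chapter I]{Lan}).

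Throughout the paper $1\le p<+\infty$ and $1\le q\le+\infty$. We denote by $m$ the normalized arc length on the unit circle $\T$, and by $\|\cdot\|_q$ the norm of $L^q(\T,m)$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.

\section{Definitions and first estimates}\label{sec:def}

In this section we fix the notation and prove four short lemmas. For a Borel function $h$ on $\D$, we put
\[
N_ph(\zeta)=\left(\int_0^1|h(r\zeta)|^p\,dr\right)^{1/p}\quad(\zeta\in\T),
\qquad \rho_{p,q}(h)=\|N_ph\|_q .
\]

\begin{definition}\label{def:RM}
The space $RM(p,q)$ consists of the analytic functions $f$ on $\D$ with finite norm $\rho_{p,q}(f)$. The space $RM(p,0)$ consists of those $f\in RM(p,\infty)$ for which $\rho_{p,\infty}(f\chi_{\{|z|>t\}})\to0$ as $t\to1$.
\end{definition}

By the triangle inequality, $RM(p,0)$ is closed in $RM(p,\infty)$. The function $N_p(f\chi_{\{|z|>t\}})$ is lower semicontinuous, so its essential supremum is also its supremum.

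\begin{definition}\label{def:Bloch}
For an analytic function $g$ on $\D$, we write
\[
G(z)=(1-|z|)|g'(z)|.
\]
Then $g\in\B$ means that $G$ is bounded. Such a function belongs to $\B_0$ if $G(z)\to0$ as $|z|\to1$, and to $\B_{0,w}$ if $G(r\zeta)\to0$ as $r\to1$ for almost every $\zeta\in\T$.
\end{definition}

With each $a\in\D$ we associate
\[
\e_a=1-|a|,\qquad I_a=\{\zeta\in\T:|\zeta-a|<2\e_a\},\qquad
\varphi_a(\zeta)=\frac{\e_a^2}{|\zeta-a|^2}\quad(\zeta\in\T).
\]
If $|a|>1/2$, then $I_a$ is an open arc centred at $a/|a|$, and
\begin{equation}\label{eq:arcs}
\int_\T\varphi_a\,dm=\frac{\e_a^2}{1-|a|^2}\le\e_a,
\qquad \frac{\e_a}{\pi}\le m(I_a)\le4\e_a .
\end{equation}
The bounds on $m(I_a)$ hold because $I_a$ contains every $\zeta\in\T$ at distance less than $\e_a$ from $a/|a|$, and $\varphi_a>1/4$ on $I_a$.

\begin{lemma}\label{lem:point}
If $h$ is analytic on $\D$ and $a\in\D$, then
\[
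\e_a^{1+1/p}|h(a)|+\e_a^{2+1/p}|h'(a)|\lesssim\int_{I_a}N_ph\,dm .
\]
\end{lemma}

\begin{proof}
Let $D$ be the open disc with centre $a$ and radius $\e_a/2$, and let $dA$ denote area measure. By Cauchy's formula, $|h(a)|+\e_a|h'(a)|\lesssim\e_a^{-2}\int_D|h|\,dA$. If $r\zeta\in D$, then $|r-|a||<\e_a/2$ and $|\zeta-a|\le(1-r)+|r\zeta-a|<2\e_a$. So H\"older's inequality in $r$ gives $\int_D|h|\,dA\le2\pi\e_a^{1-1/p}\int_{I_a}N_ph\,dm$.
\end{proof}

\begin{lemma}\label{lem:test}
For $a\in\D$, the function $u_a(z)=\e_a^2(1-\overline az)^{-2-1/p}$ satisfies
\[
|u_a(z)|\le\frac{\e_a^2}{(1-|z|)^3},\qquad
u_a(a)\ge\frac{\e_a^{-1/p}}{8},\qquad N_pu_a\le27\varphi_a .
\]
\end{lemma}

\begin{proof}
The first two estimates are immediate. For the third, let $d=|\zeta-a|=|1-\overline a\zeta|$. Since $1-r\le|1-\overline ar\zeta|$ and $d\le|1-\overline ar\zeta|+1-r$, we have $d+1-r\le3|1-\overline ar\zeta|$. Hence
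\[
N_pu_a(\zeta)\le27\e_a^2\left(\int_0^\infty\frac{dt}{(d+t)^{2p+1}}\right)^{1/p}\le\frac{27\e_a^2}{d^2}.\qedhere
\]
\end{proof}

We call a sequence in $RM(p,q)$ \emph{vanishing} if it is bounded in norm and tends to $0$ locally uniformly on $\D$.

\begin{lemma}\label{lem:Hardy}
Let $g\in\B$.
\begin{enumerate}
\item Every analytic function $f$ on $\D$ satisfies $N_p(T_gf)\le p\,N_p(Gf)$ on $\T$. In particular, $T_g$ is bounded on $RM(p,q)$.
\item Suppose that $G(r\zeta)\to0$ as $r\to1$, uniformly for $\zeta$ in a Borel set $E\subset\T$. Then $\|\chi_EN_p(T_gf_n)\|_q\to0$ for every vanishing sequence $\{f_n\}$ in $RM(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Hardy's inequality. Fix $\zeta$, and set $\psi(x)=|(Gf)((1-x)\zeta)|$ for $0<x\le1$ and $\psi(x)=0$ for $x>1$. For $0<x\le 1$,
\[
|T_gf((1-x)\zeta)|\le\int_x^1\psi(t)\frac{dt}{t}=\int_1^\infty\psi(xy)\frac{dy}{y}.
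\]
By Minkowski's inequality, $N_p(T_gf)(\zeta)\le\|\psi\|_{L^p(0,\infty)}\int_1^\infty y^{-1-1/p}\,dy=p\,N_p(Gf)(\zeta)$.

(2) Splitting each radius at $t\in(0,1)$, we obtain from (1) that
\[
\|\chi_EN_p(T_gf_n)\|_q\le p\sup_{|z|\le t}|G(z)f_n(z)|+p\,\rho_{p,q}(f_n)\sup_{\zeta\in E,\ t<r<1}G(r\zeta).
\]
Now let $n\to\infty$ and then $t\to1$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $g\in\B$ and $1\le\tilde q\le q$. The operator $T_g:RM(p,q)\to RM(p,\tilde q)$ is compact (resp.\ weakly compact) if and only if $T_gf_n\to0$ in norm (resp.\ weakly) for every vanishing sequence $\{f_n\}$ in $RM(p,q)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the norm (resp.\ weak) topology of $RM(p,\tilde q)$. By Lemma~\ref{lem:point}, Montel's theorem and Fatou's lemma, the closed unit ball of $RM(p,q)$ is a compact metrizable space under locally uniform convergence. The condition on sequences makes $T_g$ continuous from this space to the topology $\tau$, so the image of the ball is $\tau$-compact.

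Conversely, suppose that $\{f_n\}$ is vanishing and that $\{T_gf_n\}$ lies in a $\tau$-compact set. Clearly $T_gf_n\to0$ pointwise, and point evaluations are $\tau$-continuous by Lemma~\ref{lem:point}. Thus $0$ is the only $\tau$-cluster point of $\{T_gf_n\}$, and so it is its $\tau$-limit.
\end{proof}

\section{Almost disjoint sequences in $RM(p,q)$}\label{sec:hump}

In this section we prove the result on weak convergence that is common to the three parts of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:hump}
Let $\{h_n\}$ be a bounded sequence in $RM(p,q)$. Assume one of the following:
\begin{itemize}
\item[(a)] $h_n\to0$ locally uniformly, and either $p=q=1$, or $p>1$, $q=+\infty$ and every $h_n$ belongs to $RM(p,0)$;
\item[(b)] $q<+\infty$, and there are Borel sets $E_1\subset E_2\subset\dots\subset\T$ with $m(E_j)\to1$ such that $\lim_n\|\chi_{E_j}N_ph_n\|_q=0$ for each $j$.
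\end{itemize}
If $q>1$, then $h_n\to0$ weakly. If $q=1$ and $h_n\to0$ weakly, then $h_n\to0$ in norm.
\end{proposition}

\begin{proof}
Write $\rho=\rho_{p,q}$, and let $L$ be the normed space of all Borel functions on $\D$ with $\rho<+\infty$, modulo null functions. By the Hahn--Banach theorem, a sequence in $RM(p,q)$ is weakly null there if and only if it is weakly null in $L$. Put
\begin{align*}
K_j&=\{z:|z|\le1-1/j\}, & s&=p &&\text{in case (a)},\\
K_j&=\{r\zeta:0<r<1,\ \zeta\in E_j\}, & s&=q &&\text{in case (b)}.
\end{align*}
In both cases $s\le q$, and $s>1$ exactly when $q>1$. Moreover,
\[
\lim_n\rho(h_n\chi_{K_j})=0\ \text{ for each }j,\qquad
\lim_j\rho(h_n\chi_{\D\setminus K_j})=0\ \text{ for each }n.
\]
The second limit comes from the definition of $RM(p,0)$ if $q=+\infty$, and from dominated convergence otherwise.

Using these two limits alternately, we can extract from any subsequence of $\{h_n\}$ a further subsequence $\{h_{n_k}\}$, and choose $j_1<j_2<\cdots$, so that the restrictions of $h_{n_k}$ to $K_{j_k}$ and to $\D\setminus K_{j_{k+1}}$ have norm less than $1/k$. Thus
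\[
v_k=h_{n_k}\chi_{K_{j_{k+1}}\setminus K_{j_k}}\qquad\text{satisfies}\qquad\rho(h_{n_k}-v_k)\to0 .
\]
For finite sums we have $\bigl(N_p(\sum c_kv_k)\bigr)^s=\sum|c_k|^s(N_pv_k)^s$ almost everywhere on $\T$. Indeed, in case (a) the functions $v_k$ live on disjoint annuli, and in case (b) at most one of them is non-zero on each radius. Taking norms in $L^{q/s}(\T)$, we get
\begin{equation}\label{eq:ls}
\rho\Bigl(\sum c_kv_k\Bigr)^s\le\sum|c_k|^s\rho(v_k)^s,\qquad\text{with equality if }q=1.
\end{equation}

Let $q>1$, and suppose that $\{h_n\}$ is not weakly null. Then there is $\lambda\in L^*$ with $\operatorname{Re}\lambda(h_n)\ge2$ along a subsequence. Starting from this subsequence, and dropping finitely many $v_k$, we may assume that $\operatorname{Re}\lambda(v_k)\ge1$ for all $k$. By \eqref{eq:ls},
\[
k\le\|\lambda\|\,\rho(v_1+\dots+v_k)\le k^{1/s}\|\lambda\|\sup_n\rho(h_n)\qquad\text{for all }k,
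\]
which is impossible because $s>1$.

Now let $q=1$ and $h_n\to0$ weakly, so that $v_k\to0$ weakly in $L$. By the equality in \eqref{eq:ls} and the Hahn--Banach theorem, there is $\lambda\in L^*$ with $\lambda(v_k)=\rho(v_k)$ for all $k$. Hence $\rho(v_k)\to0$, and so $\rho(h_{n_k})\to0$. Since the initial subsequence was arbitrary, $\rho(h_n)\to0$.
\end{proof}

\section{On bounded sums of Poisson kernels}\label{sec:cover}

In this section we show that any covering by arcs $I_a$ contains a large subfamily for which $\sum\varphi_a$ is bounded. This will be needed only in the case $p=1$.

\begin{proposition}\label{prop:cover}
Let $\Omega\subset\{1/2<|a|<1\}$, and let $A\subset\T$ be a compact set covered by the arcs $I_a$, $a\in\Omega$. Then there is a finite set $F\subset\Omega$ such that
\[
\sum_{a\in F}\chi_{I_a}\le2,\qquad
\sum_{a\in F}\e_a\ge\frac{m(A)}{8},\qquad
\sum_{a\in F}\varphi_a\le64\pi .
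\]
\end{proposition}

\begin{proof}
Take a finite set $F_0\subset\Omega$ of least cardinality such that $U=\bigcup_{a\in F_0}I_a$ contains $A$. Among three arcs with a common point, one is covered by the other two. Therefore $\sum_{a\in F_0}\chi_{I_a}\le2$ and, by \eqref{eq:arcs}, the function $\Phi=\sum_{a\in F_0}\varphi_a$ satisfies
\[
\int_\T\Phi\,dm\le\pi\sum_{a\in F_0}m(I_a)\le2\pi\,m(U).
\]
By Chebyshev's inequality, the closed set $E=\{\Phi\le4\pi\}$ has $m(\T\setminus E)\le m(U)/2$. In particular, it is not empty. We keep the arcs that meet it:
\[
F=\{a\in F_0:I_a\cap E\ne\emptyset\}.
\]
These arcs cover $U\cap E$, so $4\sum_{a\in F}\e_a\ge m(U\cap E)\ge m(U)/2\ge m(A)/2$.

Finally, given $\zeta\in\T$, let $\xi$ be a point of $E$ nearest to $\zeta$. If $a\in F$, then $E$ has a point within $2\e_a$ of $a$, and so
\[
|\xi-\zeta|\le|\zeta-a|+2\e_a\le3|\zeta-a|.
\]
It follows that $|\xi-a|\le4|\zeta-a|$, that is, $\varphi_a(\zeta)\le16\varphi_a(\xi)$. Summing over $F$, we get $\sum_{a\in F}\varphi_a(\zeta)\le16\Phi(\xi)\le64\pi$.
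\end{proof}

\section{Weak compactness of the operator $T_g$}

We can now prove the three statements of Theorem~\ref{thm:main}. Compactness and weak compactness will always be tested on vanishing sequences, by means of Lemma~\ref{lem:criterion}. Notice that, for $g\in\B$, the operator $T_g$ takes vanishing sequences to vanishing sequences.

\subsection{The case $q=+\infty$}

\begin{theorem}\label{thm:qinfty}
Let $1<p<+\infty$ and $g\in\B$. Then $T_g$ is weakly compact on $RM(p,\infty)$ if and only if $T_g(RM(p,\infty))\subset RM(p,0)$.
\end{theorem}

\begin{proof}
If the inclusion holds and $\{f_n\}$ is vanishing, then $T_gf_n\to0$ weakly by Proposition~\ref{prop:hump}(a). So $T_g$ is weakly compact.

Conversely, assume that $T_g$ is weakly compact, and let $f\in RM(p,\infty)$. Put $f_n(z)=f(t_nz)$, where $t_n=n/(n+1)$. Since $N_pf_n\le t_n^{-1/p}N_pf$, the sequence $\{f_n-f\}$ is vanishing, and so $T_gf_n\to T_gf$ weakly. Each $Gf_n$ is bounded and
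\[
|T_gf_n(z)|\le\Bigl(\sup_\D|Gf_n|\Bigr)\log\frac1{1-|z|},
\]
so $T_gf_n\in RM(p,0)$. A closed subspace is weakly closed, and therefore $T_gf\in RM(p,0)$.
\end{proof}

\subsection{The case $p=1$}

\begin{theorem}\label{thm:p1}
For $1<q<+\infty$ and $g\in\B$, these four conditions are equivalent:
\begin{enumerate}
\item $T_g:RM(1,q)\to RM(1,q)$ is weakly compact;
\item $T_g:RM(1,q)\to RM(1,1)$ is compact;
\item $T_g:RM(1,\infty)\to RM(1,1)$ is compact;
\item $g\in\B_{0,w}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functions $G_k(\zeta)=\sup\{G(r\zeta):1-1/k<r<1\}$ are lower semicontinuous on $\T$. They decrease to the Borel function $G^*(\zeta)=\limsup_{r\to1}G(r\zeta)$, and (4) says that $G^*=0$ almost everywhere.

(4)$\Rightarrow$(1). By Egorov's theorem, there are Borel sets $E_1\subset E_2\subset\cdots$ with $m(E_j)\to1$, on each of which $G_k\to0$ uniformly. If $\{f_n\}$ is vanishing in $RM(1,q)$, then Lemma~\ref{lem:Hardy}(2) shows that $\{T_gf_n\}$ satisfies condition (b) of Proposition~\ref{prop:hump}. Since $q>1$, $T_gf_n\to0$ weakly.

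(1)$\Rightarrow$(2). If $\{f_n\}$ is vanishing in $RM(1,q)$, then $T_gf_n\to0$ weakly in $RM(1,q)$, and hence weakly in $RM(1,1)$. Proposition~\ref{prop:hump}(a), applied in $RM(1,1)$, gives $\rho_{1,1}(T_gf_n)\to0$.

(2)$\Rightarrow$(3). This holds because $\rho_{1,q}\le\rho_{1,\infty}$.

(3)$\Rightarrow$(4). If (4) fails, there are $c>0$ and a compact set $A\subset\T$ with $m(A)>0$ on which $G^*>c$. Fix $n\ge2$. The arcs $I_a$ with $\e_a<1/n$ and $G(a)>c$ cover $A$. Let $F$ be the finite set of such points given by Proposition~\ref{prop:cover}. For each choice of signs $\sigma\in\{-1,1\}^F$, put
\[
f_\sigma=\sum_{a\in F}\sigma_au_a,
\]
where $u_a$ is the function of Lemma~\ref{lem:test} with $p=1$. The average of $\sum_{a\in F}\e_a^2\sigma_af_\sigma(a)$ over all $\sigma$ equals
\[
\sum_{a\in F}\e_a^2u_a(a)\ge\frac18\sum_{a\in F}\e_a\ge\frac{m(A)}{64}.
\]
So one of the functions $f_\sigma$, which we call $f_n$, satisfies $\sum_{a\in F}\e_a^2|f_n(a)|\ge m(A)/64$. By Lemma~\ref{lem:point},
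\begin{equation}\label{eq:lower}
2\rho_{1,1}(T_gf_n)\ge\sum_{a\in F}\int_{I_a}N_1(T_gf_n)\,dm
\gtrsim\sum_{a\in F}\e_a^2\,G(a)|f_n(a)|\ge\frac{c\,m(A)}{64}.
\end{equation}
On the other hand, $\sum_{a\in F}\e_a\le\pi\sum_{a\in F}m(I_a)\le2\pi$, and Lemma~\ref{lem:test} yields
\[
N_1f_n\le27\sum_{a\in F}\varphi_a\le27\cdot64\pi,\qquad
|f_n(z)|\le\frac{2\pi}{n(1-|z|)^3}.
\]
Thus $\{f_n\}$ is vanishing in $RM(1,\infty)$, and \eqref{eq:lower} shows that (3) fails.
\end{proof}

\subsection{The case $q=1$}

\begin{theorem}\label{thm:q1}
For $1\le p<+\infty$ and $g\in\B$, these three conditions are equivalent:
\begin{enumerate}
\item $T_g$ is weakly compact on $RM(p,1)$;
\item $T_g$ is compact on $RM(p,1)$;
\item $g\in\B_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:Hardy}(2) with $E=\T$ gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial.

Assume (1). It is enough to show that $G(a_n)\to0$ whenever $1/2<|a_n|<1$ and $a_n\to\xi\in\T$. By Lemma~\ref{lem:test} and \eqref{eq:arcs}, the functions $f_n=u_{a_n}/\e_{a_n}$ form a vanishing sequence in $RM(p,1)$. Hence $T_gf_n\to0$ weakly. By Lemmas~\ref{lem:Hardy}(1) and~\ref{lem:test},
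\[
N_p(T_gf_n)(\zeta)\le27p\Bigl(\sup_\D G\Bigr)\frac{\e_{a_n}}{|\zeta-a_n|^2},
\]
which tends to $0$ uniformly on each set $E_j=\{\zeta\in\T:|\zeta-\xi|\ge1/j\}$. Proposition~\ref{prop:hump}(b) now gives $\rho_{p,1}(T_gf_n)\to0$. Finally, by Lemmas~\ref{lem:test} and~\ref{lem:point},
\[
G(a_n)\le8\,\e_{a_n}^{2+1/p}|f_n(a_n)g'(a_n)|\lesssim\rho_{p,1}(T_gf_n)\to0.\qedhere
\]
\end{proof}

\end{document}
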